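\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Hilbert series of fiber cones and mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fiber cones, mixed multiplicities, joint reductions, Hilbert series, Castelnuovo-Mumford regularity}

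\begin{abstract}
Let $I$ be an $\m$-primary ideal of a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$, and let $e=e_{d-1}(\m|I)$. We show that subtracting the Hilbert series of the fiber cone $F(I)$ from $(2+(e-2)t)/(1-t)^d$ leaves the Hilbert series of a standard graded algebra of dimension $d-1$ or $d$, and that every such algebra occurs for all large $e$. We find exactly which multiplicities $F(I)$ can have when $e$ and the number of generators of $I$ are given. We also prove that the fiber cone, the Rees algebra and the associated graded ring of $I$ have regularity less than $e^{2^{d-1}}$. Thus only finitely many Hilbert series of fiber cones occur for given $d$ and $e$.
\end{abstract}

\maketitle

\section{\bf Introduction}

We study how far one mixed multiplicity of an ideal $I$ governs its fiber cone $F(I)=\bigoplus_{n\ge0}I^n/\m I^n$. Throughout, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d\geq1$ with infinite residue field $k$, and $I$ is $\m$-primary. We first fix notation and review earlier work.

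\medskip\noindent
{\bf Hilbert series and mixed multiplicities:}
We write $\ell$ for length, $\mu$ for the minimal number of generators and $HS(-,t)$ for the Hilbert series. The Hilbert coefficients of $F(I)$ are $f_0(I),\ldots,f_{d-1}(I)$, and the Hilbert-Samuel coefficients of $I$ are $e(I)=e_0(I),\ldots,e_d(I)$. The Rees algebra and the associated graded ring are $\RR(I)$ and $G(I)$.

By Rees \cite[Theorem 2.4]{re}, the mixed multiplicity $e_{d-1}(\m|I)$ equals $\ell(R/(a_1,\ldots,a_{d-1},x))$ for every joint reduction $a_1,\ldots,a_{d-1}\in I$, $x\in\m$ of $(I^{[d-1]}|\m^{[1]})$. We put
\[
e=e_{d-1}(\m|I),\qquad \nu=\mu(I)-d+1,\qquad \delta=e-\nu .
\]
Then $\delta\geq0$ by \cite{drv}. The cases $\delta=0$ and $\delta=1$ are called \emph{minimal} and \emph{almost minimal mixed multiplicity}. We have $e\le e(I)$, but $e(I)$ is not bounded in terms of $e$. For example, in a regular local ring of dimension two, $e$ is the order of $I$.

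\medskip\noindent
{\bf Earlier work:}
Jayanthan, Puthenpurakal and Verma \cite[Theorem 2.9]{jpv} expressed $e-f_0(I)$ and $e(I)-f_0(I)$ as limits of lengths. They deduced that $f_0(I)$ is $e-1$ or $e$ when $\delta=1$, and gave a Cohen-Macaulay criterion in each case \cite[Proposition 3.2]{jpv}. See \cite{cpv,viet} for other bounds and formulas for $f_0(I)$. The Hilbert series of $F(I)$ was found for $\delta=0$ by D'Cruz, Raghavan and Verma \cite{drv}. For $\delta=1$ it was found by D'Cruz and Verma \cite{dv}, assuming $\depth G(I)\geq d-1$ and $\depth F(I)\ge d-2$.

Srinivas and Trivedi \cite{st} proved that Cohen-Macaulay local rings of given dimension and multiplicity have finitely many Hilbert functions. The work of Rossi, Trung and Valla \cite{rtv}, Linh \cite{linh}, and Dung and Hoa \cite{dh1} bounds the Castelnuovo-Mumford regularity of $G(I)$ and $F(I)$ in terms of $e(I)$, with factorial exponents. For instance, $\reg G(I)\le (e(I)+1)^{3(d-1)!-1}-d$ for $d\ge2$ \cite{dh1}. In equal characteristic, Dung and Hoa \cite{dh2} obtained the exponent $2^{d-1}$, at the cost of using all of $e_0(I),\ldots,e_{d-1}(I)$. The Cohen-Macaulay case of their Question 2.4 asks whether
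\begin{equation}\label{DH}
\reg G(I)<(e(I)+1)^{2^d}\quad\text{and}\quad |e_i(I)|<(e(I)+1)^{2^i}\quad(1\le i\le d).
\end{equation}

\medskip\noindent
{\bf Main results:}
In Section 2 we replace the multiplicity formulas of \cite{jpv} by a formula for the whole Hilbert series. There is a standard graded $k$-algebra $A$ of dimension $d-1$ or $d$ such that
\begin{equation}\label{main}
HS(F(I),t)+HS(A,t)=\frac{2+(e-2)t}{(1-t)^d}.
\end{equation}
No assumption is made on $\delta$ or on depths.

In Section 3 we prove the converse: every standard graded algebra $A$ of dimension $d-1$ or $d$ appears in \eqref{main} for all large $e$. For $\delta=1$ this describes the Hilbert series without the depth hypotheses of \cite{dv}.

In Section 4 we extend the dichotomy $f_0(I)\in\{e-1,e\}$ to every $\delta$. If $I$ is not a parameter ideal, then
\[
2+\frac{\nu-2}{\lfloor\delta/2\rfloor+1}\ \le\ f_0(I)\ \le\ e,
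\]
and for all $d$ and all $2\le\nu\le e$, every integer in this range occurs.

In Section 5 we show that $F(I)$, $G(I)$ and $\RR(I)$ have regularity less than $e^{2^{d-1}}$. Compared with the bounds in terms of $e(I)$ above, this lowers both the base and the growth of the exponent. It follows that finitely many series $HS(F(I),t)$ occur for given $d$ and $e$; the case $I=\m$ is the theorem of Srinivas and Trivedi. We also prove both inequalities in \eqref{DH}.

In Section 6 we give examples, one of which shows that the exponent in the regularity bound must grow exponentially with $d$.

We do not determine the exact list of series for a fixed pair $(d,e)$, since the threshold for $e$ in the converse depends on $A$. The rings constructed for the sharpness statements are in general not reduced.

\section{\bf A formula for the Hilbert series}

In this section $a_1,\ldots,a_{d-1}\in I$ and $x\in\m$ form an arbitrary system of parameters. Put $L=(a_1,\ldots,a_{d-1})$ and $\lambda=\ell(R/(L,x))$. If $d=1$, then $L=0$ and $L^0=R$. Let $K$ be a proper ideal containing $I$ and $x$. We need $K=\m$ for fiber cones, and $K=I$ only in Corollary \ref{dunghoa}. Set
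\[
N_n=\frac{KI^n}{KL^n+xI^n}\qquad(n\geq0).
\]
The module $\bigoplus N_n$ is a variant of the Sally module of Vasconcelos \cite{vas}. For $K=\m$, the next lemma appears in \cite{drv} for $n=1$ and in \cite{dv} for $d=1$.

\begin{lemma}\label{length}
We have
\[
\sum_{n\ge0}\bigl(\ell(I^n/KI^n)+\ell(N_n)\bigr)t^n=\frac{\lambda t}{(1-t)^d}+\frac{\ell(R/K)}{(1-t)^{d-1}}.
\]
\end{lemma}

\begin{proof}
The coefficient of $t^n$ on the left is $\ell(I^n/(KL^n+xI^n))$. For $n=0$ this is $\ell(R/K)$. Let $n\ge1$.

Each $L^i/L^{i+1}$ is free over $R/L$, of rank the coefficient of $t^i$ in $1/(1-t)^{d-1}$. Hence $x$ is regular on $R/L^n$ and $\ell(R/(L^n,x))=\lambda\binom{n+d-2}{d-1}$. Since $I^n/L^n$ has finite colength in $R/L^n$, the snake lemma for multiplication by $x$ gives
\[
\ell\bigl(I^n/(L^n+xI^n)\bigr)=\lambda\binom{n+d-2}{d-1}.
\]
Moreover $L^n\cap xI^n=xL^n\subseteq KL^n$. Therefore $(L^n+xI^n)/(KL^n+xI^n)\cong L^n/KL^n$, which is free over $R/K$ of the same rank as $L^n/L^{n+1}$ over $R/L$. Add the two lengths.
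\end{proof}

We now build an algebra out of the modules $N_n$. The filtration used is modelled on Vaz Pinto's filtration of the Sally module \cite{vp}.

\begin{construction}\label{con}
Write $I=L+(b_1,\ldots,b_q)$. Let $S=R[T_1,\ldots,T_{d-1},Y_1,\ldots,Y_q]$ act on $M=\bigoplus_{n\geq0}KI^n/xI^n$, with $T_i$ acting as $a_i$ and $Y_i$ as $b_i$, in degree one. Put
\[
M_n^{(j)}=(KL^{n-j}I^j+xI^n)/xI^n\qquad(0\le j\le n),
\]
with $M_n^{(j)}=0$ for $j<0$ and $M_n^{(j)}=M_n$ for $j>n$. Then $T_iM_n^{(j)}\subseteq M_{n+1}^{(j)}$ and $Y_iM_n^{(j)}\subseteq M_{n+1}^{(j+1)}$. So the modules
\[
P_{i,j}=M_{i+j}^{(j)}/M_{i+j}^{(j-1)}
\]
form a bigraded $S$-module $P$, where the $T$'s have degree $(1,0)$ and the $Y$'s have degree $(0,1)$. Let $P'$ be the submodule $\bigoplus_{j\geq1}P_{i,j}$. As $N_n=M_n/M_n^{(0)}$, the part of $P'$ of total degree $n$ has length $\ell(N_n)$.

Choose a composition series $(L,x)=K_0\subset K_1\subset\cdots\subset K_h=K$, and write $K_p=K_{p-1}+(y_p)$, so that $\m y_p\subseteq K_{p-1}$. Let $P'_p\subseteq P'$ be the submodule whose component of degree $(i,j)$ is the image of $K_pL^iI^j$. Then $P'_h=P'$. Also $P'_0=0$, because for $j\ge1$ the inclusion $I\subseteq K$ gives
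\[
(L,x)L^iI^j\subseteq KL^{i+1}I^{j-1}+xI^{i+j}.
\]
The module $Q_p=P'_p/P'_{p-1}$ is killed by $\m$. Since $I^j=(b_1,\ldots,b_q)^j+LI^{j-1}$, the rule $g\mapsto y_p\,g(a,b)$ defines a bigraded $k[T,Y]$-linear surjection from the ideal $(Y)$ of $k[T,Y]$ onto $Q_p$. Its kernel is an ideal $\fb_p\subseteq(Y)$. Thus
\[
A_p=k[T,Y]/\fb_p=k[T]\oplus Q_p
\]
is a standard graded algebra in the total degree. Define $A$ to be the fiber product of the $A_p$ over $k[T]$:
\[
A=k[T]\oplus Q_1\oplus\cdots\oplus Q_h,\qquad Q_pQ_{p'}=0\ \text{ for }p\ne p'.
\]
It is generated by $T_1,\ldots,T_{d-1}$ and the spaces $(Q_p)_{0,1}$, so it is standard graded.
\end{construction}

\begin{thm}\label{formula}
The standard graded $k$-algebra $A$ maps onto $k[T_1,\ldots,T_{d-1}]$, has dimension $d-1$ or $d$, and satisfies
\begin{equation}\label{general}
\sum_{n\ge0}\ell(I^n/KI^n)t^n+HS(A,t)=\frac{\lambda t}{(1-t)^d}+\frac{\ell(R/K)+1}{(1-t)^{d-1}}.
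\end{equation}
In particular, if $K=\m$ and $a_1,\ldots,a_{d-1},x$ is a joint reduction of $(I^{[d-1]}|\m^{[1]})$, then \eqref{main} holds and $\dim_kA_1=d-1+\delta$, where $A_1$ denotes the linear part of $A$.
\end{thm}

\begin{proof}
By construction,
\begin{equation}\label{AN}
HS(A,t)=\frac1{(1-t)^{d-1}}+\sum_{n\ge0}\ell(N_n)t^n .
\end{equation}
Together with Lemma \ref{length} this gives \eqref{general}. The surjection onto $k[T]$ gives $\dim A\geq d-1$, and \eqref{general} gives $\dim A\le d$. In the last case $\ell(R/K)=1$ and $\lambda=e$, so \eqref{general} becomes \eqref{main}. Comparing coefficients of $t$ gives the dimension of the linear part.
\end{proof}

For $K=\m$, comparing leading terms shows that $\lambda-f_0(I)$ is the multiplicity of $A$ if $\dim A=d$, and is zero otherwise. The choices $\lambda=e$ and $\lambda=e(I)$ give the two numbers computed in \cite[Theorem 2.9]{jpv}.

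\section{\bf The Hilbert series that occur}

Here we show that nothing more can be said about the Hilbert function of $A$ in general. The following lemma computes the mixed multiplicity in all our constructions.

\begin{lemma}\label{nil}
Let $D=k[\![a_1,\ldots,a_{d-1},x]\!]$. Let $R=D\oplus\n$ be a finite free $D$-algebra, where $\n$ is a nilpotent ideal. Then $R$ is Cohen-Macaulay local of dimension $d$. If $I$ is $\m$-primary and contains $L=(a_1,\ldots,a_{d-1})$, then $e_{d-1}(\m|I)=\operatorname{rank}_DR$.
\end{lemma}

\begin{proof}
The first assertion is clear. Modulo $\n$ we have $\m=(L,x)$ and $I=(L,x^j)$ for some $j$, and hence $\m I=L\m+xI$. Reductions can be tested modulo nilpotents. So $a_1,\ldots,a_{d-1},x$ is a joint reduction, and its colength is the rank of $R$.
\end{proof}

\begin{thm}\label{converse}
Let $d\geq1$ and let $A$ be a standard graded $k$-algebra of dimension $d-1$ or $d$. For every sufficiently large integer $e$ there are a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$ and an $\m$-primary ideal $I$ such that $e_{d-1}(\m|I)=e$ and \eqref{main} holds.
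\end{thm}

\begin{proof}
Let $d-1+\delta$ be the embedding dimension of $A$. If $\delta=0$, then $A$ is a polynomial ring. In this case take $R=(k\ltimes k^{e-1})[\![Z_1,\ldots,Z_d]\!]$ and $I=\m$.

Let $\delta\geq1$. By Macaulay's theorem \cite[\S4.2]{bh} we may assume that $A=k[Y,T]/\fa$, where $\fa$ has no linear forms and is a lex-segment ideal for
\[
Y_1>\cdots>Y_{\delta-1}>T_d>T_1>\cdots>T_{d-1}.
\]
The radical of $\fa$ is generated by an initial segment of the variables, so it is $(Y)$ or $(Y,T_d)$. Choose $c\geq2$ such that $(Y)^c\subseteq\fa$ and every minimal generator of $\fa$ has degree less than $c$.

\smallskip\noindent
\emph{Step 1: the ring.} Let
\[
\Lambda=k[\eta_1,\ldots,\eta_{\delta-1},\theta_1,\ldots,\theta_d]/((\eta)^c+(\theta)^c).
\]
Let $\Omega$ have a $k$-basis $\omega_{\gamma,\beta}$, where $\gamma\in\NN^{\delta-1}$, $\beta\in\NN^d$ and $|\gamma|,|\beta|<c$. It is a $\Lambda$-module in which $\eta_i$ raises $\gamma_i$ by one and $\theta_j$ lowers $\beta_j$ by one; the result is zero if an index leaves its range. Given $e\geq2\dim_k\Lambda$, add basis vectors killed by all $\eta_i,\theta_j$ until $\dim_k\Lambda+\dim_k\Omega=e$.

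Take $D$ as in Lemma \ref{nil} and work in $D\otimes_k(\Lambda\ltimes\Omega)$. Put
\[
a_d=x^c,\quad L=(a_1,\ldots,a_{d-1})D,\quad J=(a_1,\ldots,a_d)D,\quad W=D\otimes_k\Omega,\quad y=\omega_{0,0}.
\]
For a nonzero monomial $\zeta\neq1$ of $\Lambda$, let $j(\zeta)$ be the least $j$ such that $\theta_j$ divides $\zeta$, or $d$ if there is none. Define
\[
E=\bigoplus_{\zeta\ne1}D\,a_{j(\zeta)}\zeta,\qquad \m'=E+xW,\qquad R=D+Dy+\m'.
\]
Since $j(\zeta\zeta')=\min\{j(\zeta),j(\zeta')\}$ and $\theta_jy=0$, we have
\begin{equation}\label{rel}
(\m')^2\subseteq J\m',\qquad y\m'\subseteq x^cW,\qquad y^2=0.
\end{equation}
So $R$ is a ring as in Lemma \ref{nil}, of rank $e$, with $\m=(L,x)D+Dy+\m'$.

\smallskip\noindent
\emph{Step 2: the ideal.} Put $b_i=a_d\eta_i$ and $u_j=xa_j\theta_j$. For a monomial $g=T^\alpha Y^\gamma$ put $\hat g=a^\alpha b^\gamma$. Then
\[
y\hat g=a^\alpha a_d^{|\gamma|}\omega_{\gamma,0}.
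\]
These elements are nonzero and distinct for $|\gamma|<c$, and zero otherwise.

Let $g=T^\alpha Y^\gamma$ be a minimal generator of $\fa$. It lies in $(Y,T_d)$, so $\beta(g)=\alpha+(0,\ldots,0,|\gamma|-1)$ is in $\NN^d$, and $|\beta(g)|=\deg g-1$. Put $v_g=x\,\omega_{\gamma,\beta(g)}$. Then
\begin{equation}\label{key}
y\hat g=x^{c-\deg g}\,u^{\beta(g)}v_g .
\end{equation}
Define
\begin{equation}\label{ideal}
I=J+Ly+L\m'+x^{c-1}\m'+\sum_iDb_i+\sum_jDu_j+\sum_gDv_g,
\end{equation}
where $g$ runs over the minimal generators of $\fa$. We have $JR+x^cW\subseteq I\subseteq J+Ly+\m'$. By \eqref{rel}, $I$ is an ideal. It is $\m$-primary, and $e_{d-1}(\m|I)=e$ by Lemma \ref{nil}.

\smallskip\noindent
\emph{Step 3: generators of $N_n$.} Take $K=\m$, and put $H=(a_1,\ldots,a_d,b_1,\ldots,b_{\delta-1})R$. By \eqref{rel},
\[
\m'I\subseteq J\m'+L\m\subseteq L\m+x\cdot x^{c-1}\m'\subseteq L\m+xI.
\]
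Also $yu_j=yv_g=0$ and $yx^{c-1}\m'\subseteq x^{2c-1}W\subseteq xI$. Hence $\m I=L\m+xI+yH$. We claim that
\[
\m I^n=\m L^n+xI^n+yH^n\qquad(n\geq1).
\]
Indeed, multiplying the formula for $n$ by $I$ and using $yI\subseteq\m I$ gives $\m I^{n+1}\subseteq L\m I^n+xI^{n+1}+yH^{n+1}$. Now apply the formula for $n$ to the first summand.

So $N_n$ is generated by the elements $y\hat g$, where $g$ is a monomial of degree $n$ in $(Y,T_d)$. Each of $ya_d$ and $yb_i$ has the form $xw$ with $w\in x^{c-1}W$, and $\m w\subseteq I$. Hence $\m y\hat g\subseteq xI^n$, and these elements span $N_n$ over $k$.

Call a monomial of $D$ times a basis vector of $\Lambda\ltimes\Omega$ a \emph{term}. All the ideals involved are generated over $D$ by terms. No $y\hat g\neq0$ as above is in $\m L^n$, since its degree in $a_1,\ldots,a_{d-1}$ is less than $n$. Therefore $\ell(N_n)$ is the number of monomials $g\in(Y,T_d)$ of degree $n$ with $y\hat g\notin xI^n$.

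\smallskip\noindent
\emph{Step 4: $y\hat g\in xI^n$ if and only if $g\in\fa$.} The ``if'' part follows from \eqref{key}. Conversely, let $y\hat g\in xI^n$. We may assume $y\hat g\ne0$, since $(Y)^c\subseteq\fa$. Then
\[
y\hat g=wz_1\cdots z_n,
\]
where $w$ is a monomial of $D$ divisible by $x$, and the $z_i$ are among the terms generating $I$ in \eqref{ideal}. Exactly one $z_i$, say $z_1$, lies in $W$.

Give $x$ weight $1$, each $a_j$ weight $c$, and the basis of $\Lambda\ltimes\Omega$ weight $0$. Among the generators of $I$ in $W$, the $v_g$ have weight $1$ and the rest have weight at least $c$. Among the generators outside $W$, the $a_j$ and $b_i$ have weight $c$, the $u_j$ have weight $c+1$, and the rest have weight at least $2c-1$.

As $y\hat g$ has weight $nc$, the product $z_1\cdots z_n$ has weight at most $nc-1$. This forces $z_1=v_{g_0}$ for a minimal generator $g_0$ of $\fa$, and forces each other factor to be some $a_j$, $b_i$ or $u_j$. The product is a multiple of some $\omega_{\gamma,0}$, so the factors $u_j$ multiply to $u^{\beta(g_0)}$. Thus $z_1\cdots z_n=u^{\beta(g_0)}v_{g_0}\hat g_1$ for a monomial $g_1$. It follows that $w$ has weight $c-\deg g_0<c$, and so $w=x^{c-\deg g_0}$. By \eqref{key}, $y\hat g=y\hat g_0\hat g_1$. Hence $g=g_0g_1\in\fa$.

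\smallskip
Steps 3 and 4 show that $\sum\ell(N_n)t^n$ is the Hilbert series of $(Y,T_d)/\fa$, which is $HS(A,t)-1/(1-t)^{d-1}$. Lemma \ref{length} now gives \eqref{main}.
\end{proof}

\begin{cor}\label{ammm}
If $I$ has almost minimal mixed multiplicity, then
\[
HS(F(I),t)=\frac{1+(e-2)t}{(1-t)^d}+t\,HS(\fc,t)
\]
for a proper homogeneous ideal $\fc$ of $k[Z_1,\ldots,Z_d]$. We have $f_0(I)=e-1$ if $\fc=0$, and $f_0(I)=e$ otherwise. Every proper homogeneous ideal $\fc$ occurs for all large $e$.
\end{cor}

\begin{proof}
By Theorem \ref{formula}, $A$ has embedding dimension $d$ and maps onto a polynomial ring in $d-1$ variables. So $A\cong k[Z]/Z_1\fc$ with $\fc$ proper, and \eqref{main} gives the formula and the value of $f_0(I)$. For the last assertion apply Theorem \ref{converse} to $k[Z]/Z_1\fc$.
\end{proof}

The two series found in \cite{dv} under depth hypotheses correspond to $\fc$ being zero or principal.

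\section{\bf Multiplicity and the Cohen-Macaulay property}

We now find the exact range of $f_0(I)$. Here there is no restriction on the size of $e$.

\begin{thm}\label{range}
Let $d,e,\nu,f$ be positive integers and put $\delta=e-\nu$. The following are equivalent:
\begin{enumerate}
\item[(i)] There is an $\m$-primary ideal $I$ in a $d$-dimensional Cohen-Macaulay local ring with $e_{d-1}(\m|I)=e$, $\mu(I)=\nu+d-1$ and $f_0(I)=f$.
\item[(ii)] Either $\nu=f=1$, or $2\le\nu\le e$ and
\[
2+\frac{\nu-2}{\lfloor\delta/2\rfloor+1}\le f\le e.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Choose a regular sequence $a_1,\ldots,a_{d-1},x$ which is Rees-superficial for $(I^{[d-1]}|\m^{[1]})$. Such a sequence exists and is a joint reduction \cite[Theorem 2.3 and Remark 2.7]{jpv}. By \cite[Proposition 2.8]{jpv} and its proof, applied $d-1$ times,
\[
\ell\bigl(I^n/(\m I^n+LI^{n-1})\bigr)=f\quad\text{for large } n.
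\]
Use Construction \ref{con} with $K=\m$. By Lemma \ref{length}, $\ell(N_1)=\delta$ and
\[
\ell(N_n)=(e-f)\frac{n^{d-1}}{(d-1)!}+\text{lower terms}\quad\text{for large }n.
\]
In particular $\nu\le e$ and $f\le e$.

For $n\geq1$ put $c_p(n)=\dim_k(Q_p)_{0,n}$. This is the Hilbert function of the standard graded algebra $A_p/(T)$, and $\sum_pc_p(1)=\delta$. Multiplication by $y_p$ maps $I^n/(\m I^n+LI^{n-1})$ onto $(Q_p)_{0,n}$. So for large $n$, $c_p(n)$ is a constant $l_p\le f$. If $c_p(1)\le1$, then also $l_p\le c_p(1)$.

Since $(Q_p)_{i,j}=k[T]_i\,(Q_p)_{0,j}$, we have the coefficientwise inequality
\[
\sum_n\ell(N_n)t^n\le\frac1{(1-t)^{d-1}}\sum_p\sum_{j\geq1}c_p(j)t^j .
\]
Hence $e-f\le\sum_pl_p$. Let $\pi$ be the number of indices $p$ with $c_p(1)\geq2$. Then $2\pi\le\delta$ and $e-f\le\pi f+\delta-2\pi$. That is,
\[
\nu-f\le\pi(f-2).
\]
If $f=1$, this gives $\nu=1$. Conversely, if $\nu=1$, then $I$ is a parameter ideal and $f=1$. If $f\geq2$, we get
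\begin{equation}\label{ineq}
\nu-f\le\lfloor\delta/2\rfloor(f-2),
\end{equation}
which is equivalent to the lower bound in (ii).

\smallskip\noindent
(ii) $\Rightarrow$ (i): We construct examples with $d=1$ and $R$ as in Lemma \ref{nil}, with $D=k[\![x]\!]$. This suffices. Indeed, adjoining $d-1$ power series variables to both $R$ and $I$ replaces $F(I)$ by a polynomial ring over it, and preserves $e$ by that lemma.

Suppose $\nu\le f$. There is a standard graded Artinian algebra $\Gamma$ of length $f$ and embedding dimension $\nu-1$. Take $R=(\Gamma\ltimes k^{e-f})[\![x]\!]$ and $I=(x,\Gamma_1)R$. Then $R$ is the completion of a standard graded algebra and $I$ is generated by linear forms. Hence $F(I)=\Gamma[x]$, as required.

Suppose $\nu>f\ge2$. By \eqref{ineq} we can choose $\lfloor\delta/2\rfloor$ integers $l_i\in[2,f]$ with $\sum(l_i-2)=\nu-f$. If $\delta$ is odd, add one more integer $l_i=1$. Then $\sum l_i=e-f$ and $\sum\min\{l_i,2\}=\delta$. Put
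\begin{gather*}
\Gamma=k[z]/(z^f),\qquad \Omega=\bigoplus_i\bigl(\Gamma/(z^{l_i})\bigr)y_i,\qquad B=(\Gamma\ltimes\Omega)[\![x]\!],\\
R=D+\sum_iDy_i+x^2B,\qquad V=D+Dz+\Omega[\![x]\!]+xB.
\end{gather*}
Then $R$ is a ring, $I=x^2V$ is an $\m$-primary ideal of $R$, and $R$ and $V$ are free of rank $e$ over $D$. We have $\m V=xV+\sum_i(Dy_i+Dzy_i)$. So $\ell(\m V/xV)=\delta$ and $\mu(I)=e-\delta=\nu$. For large $n$ we have $V^n=B$, and $B/\m B\cong\Gamma$. Hence $f_0(I)=f$.
\end{proof}

For $\delta=1$ the range is $\{e-1,e\}$, as in \cite{jpv}. Already for $\delta=2$ and $e\geq4$ it consists of all integers between $e/2$ and $e$.

The Cohen-Macaulay criteria of \cite[Proposition 3.2]{jpv} require knowledge of $f_0(I)$. Corollary \ref{ammm} replaces this by a condition on $I^2$.

\begin{pro}
Let $\delta=1$ and let $J$ be a minimal reduction of $I$. Then $F(I)$ is Cohen-Macaulay if and only if either $I^2=JI$, or
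\[
I^3=JI^2,\qquad \ell\bigl(I^2/(JI+\m I^2)\bigr)=1\qquad\text{and}\qquad \m I^2\cap JI=\m JI .
\]
\end{pro}

\begin{proof}
Put $F=F(I)$ and $h_n=\ell(I^n/(JI^{n-1}+\m I^n))$. Then
\[
f_0(I)\le\ell(F/JF)=e-1+\sum_{n\geq2}h_n,
\]
with equality exactly when $F$ is Cohen-Macaulay. As $f_0(I)\in\{e-1,e\}$, equality holds if $I^2=JI$. Otherwise it holds if and only if $h_2=1$, $h_3=0$ and $f_0(I)=e$.

Assume $h_2=1$ and $h_3=0$. The kernel of the natural map $I^{\oplus d}\to JI$ is generated by the $\binom d2$ Koszul relations, and these are independent modulo $\m I^{\oplus d}$. So $\mu(JI)=d\mu(I)-\binom d2$, which is the coefficient of $t^2$ in $(1+(e-2)t)/(1-t)^d$. In the notation of Corollary \ref{ammm},
\[
\dim_k\fc_1=\mu(I^2)-\mu(JI)=1-\ell\bigl((\m I^2\cap JI)/\m JI\bigr).
\]
If $\m I^2\cap JI=\m JI$, then $\fc\ne0$, so $f_0(I)=e$ and $F$ is Cohen-Macaulay. Conversely, if $F$ is Cohen-Macaulay, its Hilbert series is $(1+(e-2)t+t^2)/(1-t)^d$. Then $\dim_k\fc_1=1$, and so $\m I^2\cap JI=\m JI$.
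\end{proof}

\section{\bf Regularity and finiteness of Hilbert functions}

Let $U$ be a finitely generated graded module over a standard graded polynomial ring $S=S_0[Z]$, with $S_0$ Noetherian. Its regularity is $\reg U=\sup\{n+i: H^i_{S_+}(U)_n\ne0\}$. In terms of Koszul homology \cite{bcv},
\begin{equation}\label{kos}
\reg U=\sup\{n-i: H_i(Z;U)_n\neq0\}.
\end{equation}
We also use the equality $\reg\RR(I)=\reg G(I)$; see \cite{tr}.

Gotzmann's theorem \cite[Theorem 4.3.2]{bh} says the following. The Hilbert polynomial of a standard graded $k$-algebra $B$ can be written as
\begin{equation}\label{gotz}
\sum_{i=1}^s\binom{n+c_i-i+1}{c_i},\qquad c_1\geq\cdots\geq c_s\geq0,
\end{equation}
and then $\reg\bigl(B/H^0_{B_+}(B)\bigr)\le s-1$. We call $s$ the Gotzmann number of $B$.

The recursion in the next proof is due to Blancafort \cite{bl}, and the estimates follow \cite{dh2}. For a single algebra they require bounds on all the Hilbert coefficients. The point here is that these coefficients cancel when the recursions for $F(I)$ and $A$ are added.

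\begin{lemma}\label{two}
Let $B$ and $B'$ be standard graded $k$-algebras with Gotzmann numbers $s$ and $s'$. Suppose that, for integers $\lambda\geq2$ and $\kappa\geq0$,
\[
HS(B,t)+HS(B',t)-\frac{\lambda}{(1-t)^d}+\frac{\kappa}{(1-t)^{d-1}}
\]
is a polynomial. Then:
\begin{enumerate}
\item $s+s'\le\lambda^{2^{d-1}}$. If $d=2$, then $s+s'\le\binom{\lambda+1}2-\kappa$.
\item For $0\le i<d$, the coefficient of $(1-t)^{i-d}$ in the Laurent expansion of $HS(B,t)$ at $t=1$ has absolute value at most $\lambda^{2^i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both algebras have dimension at most $d$. In \eqref{gotz} let $s_m$ be the number of indices $i$ with $c_i\geq m$, so that $s_0=s$ and $s_m=0$ for $m\geq d$. Let $\varepsilon_m$ be the coefficient of $(1-t)^{-m-1}$ in $HS(B,t)$. This series differs from $\sum_it^{i-1}/(1-t)^{c_i+1}$ by a polynomial. Expanding $t^{i-1}$ in powers of $1-t$, we get for $m\ge0$
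\begin{align}
\varepsilon_m&=\sum_{h\geq0}(-1)^h\left[\binom{s_{m+h}}{h+1}-\binom{s_{m+h+1}}{h+1}\right]\notag\\
&=s_m+\sum_{h\geq1}(-1)^h\binom{s_{m+h}+1}{h+1}.\label{rec}
\end{align}
Define $s'_m$ and $\varepsilon'_m$ likewise for $B'$, and put $\sigma_m=s_m+s'_m$. Then $\sigma_{d-1}=\lambda$, and $\varepsilon_m+\varepsilon'_m\le0$ for $m\le d-2$. The function $p\mapsto\binom{p+1}{h+1}=\sum_{j=1}^p\binom jh$ is superadditive on $\NN$. So adding the two identities \eqref{rec} gives
\[
\sigma_m\le\varepsilon_m+\varepsilon_m'+\sum_{h\text{ odd}}\binom{\sigma_{m+h}+1}{h+1}.
\]
For $d=2$ and $m=0$ this is the second assertion of (1).

We prove $\sigma_m\le\lambda^{2^{d-1-m}}$ by descending induction. Let $m\le d-2$ and $E=\lambda^{2^{d-1-m}}\geq4$. By induction $\sigma_{m+h}\le E^{1/2^h}$ for $h\geq1$. Therefore
\[
\binom{\sigma_{m+1}+1}2\le\frac{E+\sqrt E}2\le\frac34E,\qquad
\binom{\sigma_{m+h}+1}{h+1}\le\frac{\sigma_{m+h}^{h+1}}{(h+1)!}\le\frac E{(h+1)!}\quad(h\geq2).
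\]
The sum of these bounds over odd $h$ is less than $4E/5$, and the sum over even $h\geq2$ is less than $E/5$. Hence $\sigma_m\le4E/5$, which proves (1). Now \eqref{rec} gives $|\varepsilon_m|\le E$. Since also $0\le\varepsilon_{d-1}\le\lambda$, this proves (2).
\end{proof}

Next we show that $F(I)$ and $A$ together control the Rees algebra.

\begin{pro}\label{rees}
Let $A$ be the algebra of Construction \ref{con} with $K=\m$. Then
\[
\reg\RR(I)\le\max\{\reg F(I),\ \reg A,\ 1\}.
\]
\end{pro}

\begin{proof}
Put $\rho=\max\{\reg A,1\}$. The exact sequence
\[
0\lra\bigoplus_pQ_p\lra A\lra k[T]\lra0
\]
gives $\reg Q_p\le\rho$ for all $p$. Here regularity may be computed over $A$, $A_p$ or $S$, as $A$ and $S$ both act on $Q_p$ through $A_p$. Hence $\reg P'\le\rho$.

Since $L^i\cap(x)=xL^i$, we have $P/P'\cong\bigoplus_i\m L^i/xL^i$, with the $Y$'s acting as zero. There is an exact sequence
\[
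0\lra P/P'\lra\bigoplus_iL^i/xL^i\lra k[T]\lra0 .
\]
The middle term is the Rees algebra of an ideal of $R/(x)$ generated by a regular sequence, so it has regularity zero. Thus $\reg P/P'\le1$, and $\reg P\le\rho$.

The filtration $M^{(j)}$ induces a filtration of the Koszul complex of $M$ on $T,Y$, if the exterior generators for the $T$'s have level zero and those for the $Y$'s have level one. This filtration is finite in each degree, and its associated graded complex is the Koszul complex of $P$. So $H_i(T,Y;P)_n=0$ implies $H_i(T,Y;M)_n=0$. By \eqref{kos}, $\reg M\le\rho$.

Write $\RR=\RR(I)$. The exact sequence $0\to M\to\RR/x\RR\to F(I)\to0$ gives $\reg\RR/x\RR\le\max\{\rho,\reg F(I)\}$. Finally, $x$ is regular on $\RR$, so the sequence
\[
H_i(T,Y;\RR)_n\overset{x}{\lra}H_i(T,Y;\RR)_n\lra H_i(T,Y;\RR/x\RR)_n
\]
of finitely generated $R$-modules is exact. Nakayama's lemma gives $\reg\RR\le\reg\RR/x\RR$.
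\end{proof}

\begin{thm}\label{regularity}
The regularities of $F(I)$, $G(I)$ and $\RR(I)$ are at most $e^{2^{d-1}}-1$. If $d=2$, they are at most $\binom e2$. Moreover $|f_i(I)|\le e^{2^i}$ for $0\le i<d$.
\end{thm}

\begin{proof}
If $e=1$, then $\mu(I)=d$, so $I$ is generated by a regular sequence and the assertions hold. Let $e\geq2$. By \eqref{main}, Lemma \ref{two} applies to $F=F(I)$ and $A$ with $\lambda=e$ and $\kappa=e-2$. Part (2) bounds the $f_i(I)$.

Let $s^*\geq1$ be the larger of the two Gotzmann numbers. By Gotzmann's theorem, the modules $H^i_{F_+}(F)$ and $H^i_{A_+}(A)$ with $i\geq1$ vanish in degrees $\geq s^*-i$. So by the Grothendieck-Serre formula \cite[Theorem 4.4.3]{bh}, for $n\geq s^*$ the sum of the two Hilbert functions exceeds the sum of the two Hilbert polynomials by
\[
\dim_kH^0_{F_+}(F)_n+\dim_kH^0_{A_+}(A)_n .
\]
By \eqref{main} this excess is zero for $n\geq1$. Hence both summands vanish for $n\geq s^*$, and $F$ and $A$ have regularity at most $s^*-1$.

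By Lemma \ref{two}, $s^*\le e^{2^{d-1}}$. If $d=2$, both Gotzmann numbers are positive and their sum is at most $\binom e2+2$, so $s^*\le\binom e2+1$. Now apply Proposition \ref{rees}.
\end{proof}

\begin{cor}
For given $d$ and $e$, only finitely many series $HS(F(I),t)$ arise from $\m$-primary ideals $I$ with $e_{d-1}(\m|I)=e$ in $d$-dimensional Cohen-Macaulay local rings.
\end{cor}

\begin{proof}
By Theorem \ref{regularity} there are finitely many Hilbert polynomials, and each gives $\mu(I^n)$ for $n\geq e^{2^{d-1}}$. The remaining values are bounded by \eqref{main}.
\end{proof}

We can now prove the inequalities \eqref{DH}, in a stronger form and in any characteristic.

\begin{cor}\label{dunghoa}
We have $\reg G(I)<e(I)^{2^{d-1}}$, and $|e_i(I)|\le e(I)^{2^i}$ for $0\le i\le d$.
\end{cor}

\begin{proof}
The first inequality follows from Theorem \ref{regularity}, as $e\le e(I)$. For the second we may assume that $I$ is not a parameter ideal, since otherwise $e_i(I)=0$ for $i\ge1$. Take $K=I$ in Theorem \ref{formula}, with $(L,x)$ a minimal reduction of $I$. Then $\lambda=e(I)>\ell(R/I)$.

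A composition series of $R/I$ induces a filtration of $G(I)$ whose nonzero factors are graded quotient rings of $F(I)$. Their fiber product over $k$ is a standard graded algebra $B$, with the same Hilbert function as $G(I)$ in positive degrees. By \eqref{general}, Lemma \ref{two} applies to $B$ and $A$ with $\kappa=\lambda-\ell(R/I)-1$. This settles $i<d$. For $i=d$ apply this case to the ideal $(I,X)$ of $R[\![X]\!]$, which has the same coefficients $e_0,\ldots,e_d$ as $I$.
\end{proof}

\section{\bf Examples}

Our first example illustrates Corollary \ref{ammm}. The second concerns the size of the bound in Theorem \ref{regularity}.

\begin{example}
Let $I=(x^4,x^3y,xy^3,y^4)\subset k[\![x,y]\!]$. D'Cruz and Verma \cite{dv} used this ideal to show that their hypothesis on $\depth G(I)$ is needed. Here $e=4$ and $\delta=1$, and $\mu(I^n)=4n+1$ for $n\geq2$. Hence
\[
HS(F(I),t)=\frac{1+2t}{(1-t)^2}+\sum_{n\geq2}nt^n .
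\]
This is the case $\fc=(Z_1,Z_2)$ of Corollary \ref{ammm}.
\end{example}

\begin{example}
Let $r\geq3$, $d=22r-1$ and $S=k[T_1,\ldots,T_d]$. Koh \cite{koh} constructed an ideal $\fc\subset S$, generated by forms of degree at most two, with $\Tor_2^S(S/\fc,k)_j\ne0$ for some $j\geq2^{2^{r-1}}$; see also \cite{mp}. We transfer this syzygy to a fiber cone, in the spirit of \cite{mp,ul}.

Put $Q=(S/\fc)_{\geq1}$. The sequence $0\to Q\to S/\fc\to k\to0$ shows that $Q$ is linearly presented and that $\Tor_2^S(Q,k)_j\neq0$. So $Q=V/U$, where $V=S(-1)^p$ with $p\le d$, and $U$ is generated by elements $\rho_1,\ldots,\rho_q\in V_2$ with $q\le d^2$. Also $\reg U\geq j-1$. Make
\[
B=S\oplus Su\oplus Sz_1\oplus\cdots\oplus Sz_q\oplus V,\qquad \deg u=\deg z_i=1,
\]
into a graded commutative $S$-algebra by setting $uz_i=\rho_i$, and setting all other products of two elements among $u$, the $z_i$ and $V$ equal to zero. All triple products of these elements vanish, so the multiplication is associative.

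The ideal $(T_1,\ldots,T_d,u,z_1,\ldots,z_q)$ is generated by linear forms. Its fiber cone is the subalgebra they generate, namely
\[
S\oplus Su\oplus Sz_1\oplus\cdots\oplus Sz_q\oplus U .
\]
This is a direct summand of its Rees algebra as a module over $k[T_1t,\ldots,T_dt]$. Since $u$ and the $z_i$ are nilpotent, both regularities may be computed with respect to $T_1t,\ldots,T_dt$. Let $R$ be the completion of $B$ at its graded maximal ideal, and let $I$ be the extended ideal. Then, using Lemma \ref{nil},
\[
e=e(I)=2+q+p\le d^2+d+2,\qquad \reg G(I)\geq\reg F(I)\geq2^{2^{r-1}}-1 .
\]
Therefore, in any bound of the form $e^{g(d)}$ or $e(I)^{g(d)}$ for these regularities, the exponent $g(d)$ must grow exponentially along the sequence $d=22r-1$.
\end{example}

\end{document}
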